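\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}

\title{Automatic continuity for homeomorphism groups\\ without separability}
\author{Claude}
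\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mann proved that every homomorphism from the homeomorphism group of a compact manifold $M$ to a separable group is continuous. We strengthen this theorem to cover nonseparable targets. If $M$ is closed and connected, every homomorphism from $\Homeo(M)$ to a metrizable group is either continuous or a discrete embedding. The same holds for targets of character less than the dominating number, and this bound is optimal. With no hypothesis on the target, continuity along a single nontrivial flow implies continuity. For every compact manifold, the image of a discontinuous homomorphism contains a discrete copy of $\R$.

As applications, $\Homeo_0(M)$ has no proper subgroup of index less than continuum, and for closed connected $M$ it has exactly two completely metrizable group topologies.
\end{abstract}

\section{Introduction}

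\begin{definition}
A homomorphism $\phi$ from a group to a topological group $H$ is a \emph{discrete embedding} if $\phi^{-1}(V)$ is trivial for some neighborhood $V$ of the identity in $H$. Equivalently, $\phi$ is injective and its image is discrete.
\end{definition}

Let $M$ be a compact manifold and $\Homeo_0(M)$ the identity component of its homeomorphism group, with the $C^0$ topology. Mann \cite{Mann} proved that every homomorphism from $\Homeo_0(M)$ to a \emph{separable} group is continuous, a property known as \emph{automatic continuity}. Once the target is allowed to be nonseparable, discontinuous homomorphisms are easy to find.
\begin{itemize}
\item Every group has a discrete embedding, namely the identity map to the same group with the discrete topology.
\item The action of $\Homeo_0(M)$ on the set $M$ gives a homomorphism to the permutation group $\Sym(M)$, topologized by pointwise convergence on a discrete set. It is neither continuous nor a discrete embedding.
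\item The unitary group of $\ell^2$, with the strong topology, has automatic continuity \cite{Tsankov}. Yet the identity map to the norm topology is neither continuous nor a discrete embedding, and here the target is metrizable.
\end{itemize}

Mann's theorem extended results of Rosendal and Solecki \cite{RS} in dimension one and Rosendal \cite{Rosendal} in dimension two. It has since been given a shorter proof \cite{RSu} and extended to some noncompact manifolds \cite{Mann2}. All these arguments cover the group by countably many translates of $\phi^{-1}(V)$, which is where separability enters. For groups with ample generics, Kechris and Rosendal \cite{KR} can allow targets of density less than the continuum $\fc$, but that hypothesis fails already for $\Homeo_0(S^1)$.

Our first result says that the third example above has no analogue for homeomorphism groups. The \emph{character} of a topological group is the least size of a neighborhood base at the identity, so metrizable groups have countable character. The \emph{dominating number} $\fd$ is the least size of a family of functions $\N\to\N$ such that every function $\N\to\N$ is eventually bounded above by a member of the family. It satisfies $\aleph_1\le\fd\le\fc$.

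\begin{theorem}\label{thm:dich}
Let $M$ be a closed connected manifold of positive dimension, and let $G$ be $\Homeo_0(M)$ or $\Homeo(M)$. Every homomorphism from $G$ to a metrizable group is either continuous or a discrete embedding. The same holds for every target of character less than $\fd$, and it fails for a target of character $\fd$.
\end{theorem}

The second result assumes nothing about the target. A \emph{flow} is a continuous homomorphism $t\mapsto F_t$ from $\R$ to $\Homeo_0(M)$.

\begin{theorem}\label{thm:flow}
Let $M$ be a compact manifold, possibly with boundary, let $H$ be any topological group, and let $\phi:\Homeo_0(M)\to H$ be a homomorphism.
\begin{enumerate}[i)]
\item Either $\phi$ is continuous, or it restricts to a discrete embedding on a subgroup abstractly isomorphic to $(\R,+)$.
\item If $M$ is closed and connected and $\phi$ is discontinuous, every nontrivial flow contains such a subgroup. In particular, for such $M$, if $t\mapsto\phi(F_t)$ is continuous for one nontrivial flow $F$, then $\phi$ is continuous.
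\end{enumerate}
\end{theorem}

Discrete subgroups of separable groups are countable, so part i) contains Mann's theorem, which is not used in the proof.

From \cite{Rosendal,Mann} we keep the plan of treating small supports first and then applying fragmentation, together with the device of isolating one ball by a commutator of two infinite products. The pigeonhole argument on almost disjoint sets in Proposition \ref{prop:tree} is a variant of those in \cite{DNT,RS,Mann2}. The displacement identity \eqref{eq:disp} is classical. Burago, Ivanov and Polterovich \cite{BIP} used displacement to show that conjugation-invariant norms on diffeomorphism groups are discrete, which is a precursor of Theorem \ref{thm:dich} for bi-invariant metrics. What replaces the covering by translates is the continuity of conjugation in $H$. We construct finitely many homeomorphisms with structure at infinitely many scales, and only afterwards choose a neighborhood of the identity adapted to them.

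\subsection{Main applications}

Three consequences are proved in Section \ref{sec:app}.
\medskip

\noindent\textit{I. Uniqueness.} For closed connected $M$, the only completely metrizable group topologies on $\Homeo_0(M)$ are the $C^0$ topology and the discrete one. This removes separability from Kallman's uniqueness theorem \cite{Kallman}.
\medskip

\noindent\textit{II. Small targets and small index.} Automatic continuity holds for all targets of density less than $\fc$, and $\Homeo_0(M)$ has no proper subgroup of index less than $\fc$. Both bounds are optimal.
\medskip

\noindent\textit{III. Actions on large spaces.} For closed connected $M$, continuity of an action on an arbitrary compact Hausdorff space, or of an isometric action on an arbitrary metric space, can be tested on one flow.

\section{Background on $\Homeo(M)$}\label{sec:back}

Unless stated otherwise, $M$ is a compact connected topological manifold of dimension $n\ge1$ with a fixed compatible metric, and $G$ is $\Homeo_0(M)$ or $\Homeo(M)$. Both groups are Polish, and the first is open in the second \cite{EK}. The \emph{strata} of $M$ are its interior and the components of $\partial M$. They are the orbits of $\Homeo_0(M)$, and they have positive dimension unless $M$ is an interval.

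\bigskip\noindent\textbf{Supports and charts.}
For $E\subset M$, let $G_E$ be the group of $g\in G$ whose support $\supp(g)=\overline{\{x: g(x)\ne x\}}$ lies in $E$. If $g_1,g_2,\ldots\in G$ are supported in disjoint sets whose diameters tend to $0$, their partial products converge to an element $\prod_i g_i$ of $G$.

A \emph{chart centered at $x$} identifies an open neighborhood $C$ of $x$ with $\R^n$ or with the half-space $\{y\in\R^n:y_n\ge0\}$, so that $x=0$. A \emph{ball about $x$} is a set $\{|y|<r\}$ in such a chart; thus half-balls count as balls. By the Alexander trick, homeomorphisms supported in a ball belong to $\Homeo_0(M)$. A \emph{radial} homeomorphism has the form $y\mapsto\lambda(|y|)y/|y|$, where $\lambda$ is a homeomorphism of $[0,\infty)$ fixing $[1,\infty)$ pointwise; it is extended by the identity outside $C$.

If $M$ is not an interval, translation in the first coordinate preserves $C$. Transporting these translations to the unit ball by $y\mapsto y/(1+|y|)$ and extending by the identity gives the \emph{standard flow} at $x$. At each nonzero time it moves every point of the unit ball.

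\bigskip\noindent\textbf{Fragmentation and commutators.}
We use two known results, both recalled in \cite[Section 2]{Mann}. Our convention is $[a,b]=aba^{-1}b^{-1}$.

\begin{proposition}[Edwards--Kirby \cite{EK}]\label{prop:frag}
If $E_1,\dots,E_m$ is an open cover of $M$, then $G_{E_1}\cdots G_{E_m}$ is a neighborhood of the identity in $G$.
\end{proposition}

\begin{proposition}[Anderson \cite{Anderson}]\label{prop:perf}
Let $D$ be a ball about a point that is not an endpoint of an interval $M$. Every element of $G_D$ is a commutator of two elements of $G_D$.
\end{proposition}

We say that $g$ \emph{displaces} $O$ if $g(O)\cap O=\emptyset$. In that case, for $a,b\in G_O$, the element $ga^{-1}g^{-1}$ commutes with $a$ and $b$. Hence
\begin{equation}\label{eq:disp}
[a,b]=[[a,g],b]=(aga^{-1})\cdot g^{-1}\cdot(bgb^{-1})\cdot\big((ba)g^{-1}(ba)^{-1}\big).
\end{equation}

\section{Proof of Theorem \ref{thm:dich}}\label{sec:dich}

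Fix a homomorphism $\phi:G\to H$. Step 1 makes no assumption on $H$ and will be used again in Section \ref{sec:flow}. Steps 2 and 3 prove continuity when no set $\phi^{-1}(V)$ fixes a point, and Step 4 treats the remaining case. The example of character $\fd$ is given in Section \ref{sec:sharp}.

\subsection*{Step 1: Set-up}

Let $\cW$ be the family of sets $\phi^{-1}(V)$, where $V$ is a symmetric neighborhood of the identity in $H$. Then $\phi$ is continuous exactly when every $W\in\cW$ is a neighborhood of the identity in $G$. The family $\cW$ is closed under finite intersections. Continuity of the group operations of $H$ gives the following, for each $W\in\cW$.
\begin{itemize}
\item For each $k$ there is $W'\in\cW$ with $(W')^k\subset W$.
\item If $w(g)$ is a word in $g$ and fixed elements of $G$, and $w(\id)=\id$, then there is $W'\in\cW$ with $w(W')\subset W$. This applies in particular to $w(g)=aga^{-1}$.
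\end{itemize}

\begin{definition}
Let $Z(W)$ be the set of points of $M$ that have no open neighborhood $O$ with $G_O\subset W$, and put $Z=\bigcup_{W\in\cW}Z(W)$. Call a point \emph{regular} if it has an open neighborhood $K$ such that, for every $W\in\cW$, the set $K$ is covered by $2^n$ open sets $E$ with $G_E\subset W$.
\end{definition}

Since $aG_Oa^{-1}=G_{a(O)}$, both $Z$ and the set of regular points are $G$-invariant. The condition $Z=\emptyset$ is our local form of continuity, and regularity leads to the global one.

\begin{lemma}\label{lem:regular}
If every point is regular, then $\phi$ is continuous.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many sets $K$ as in the definition, say $k$ of them. Given $W\in\cW$, choose $W'\in\cW$ with $(W')^{2^nk}\subset W$. Then $M$ is covered by $2^nk$ open sets $E$ with $G_E\subset W'$. By Proposition \ref{prop:frag}, $W$ is a neighborhood of the identity.
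\end{proof}

The sets $E$ will be unions of cubes. Fix a chart $C$, and put $K=C\cap(-1,1)^n$ and $K'=C\cap[-2,2]^n$. For an integer $\ell\ge1$ and $s\in\{0,1\}^n$, let
\[
\Lambda(\ell,s)=\{p\in C\cap[-1,1]^n:\ \ell p\in s+2\Z^n\}.
\]
For $p\in\Lambda(\ell,s)$, let $Q_p\subset Q_p^+$ be the sets of $y\in C$ with $\|y-p\|_\infty<\frac{2}{3\ell}$ and $\|y-p\|_\infty<\frac1\ell$, respectively. Put $E(\ell,s)=\bigcup_{p\in\Lambda(\ell,s)}Q_p$.

For fixed $\ell$, the $2^n$ sets $E(\ell,s)$ cover $K$. For fixed $\ell$ and $s$, the sets $Q_p^+$ are disjoint and lie in $K'$. Their diameters tend to $0$ uniformly as $\ell\to\infty$. By moving points along rays from $p$, we can find elements of $G_{Q_p^+}$ that take $\overline{Q_p}$ to a set of arbitrarily small diameter.

Say that $u\in G$ \emph{$\delta$-crushes} $E(\ell,s)$ if $\diam u(\overline{Q_p})<\delta$ for all $p\in\Lambda(\ell,s)$. This is an open condition on $u$.

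\begin{lemma}\label{lem:crush}
Suppose $Z=\emptyset$. For each $W\in\cW$ there is a nonincreasing sequence $\delta_W(\ell)>0$ such that $uG_{E(\ell,s)}u^{-1}\subset W$ whenever $u$ $\delta_W(\ell)$-crushes $E(\ell,s)$.
\end{lemma}

\begin{proof}
Let $N=(2\ell+1)^n$ and choose $W'\in\cW$ with $(W')^N\subset W$. The open sets $O$ with $G_O\subset W'$ cover $M$. Let $\delta_W(\ell)$ be a Lebesgue number of this cover, decreased if necessary to make the sequence nonincreasing.

An element $f\in G_{E(\ell,s)}$ permutes the components $Q_p$ of $E(\ell,s)$ and fixes a point in each. So $f$ is a product of at most $N$ elements $f_p\in G_{Q_p}$. The support of $uf_pu^{-1}$ has diameter less than $\delta_W(\ell)$. Thus $uf_pu^{-1}\in W'$, and $ufu^{-1}\in W$.
\end{proof}

\subsection*{Step 2: Small supports}

For the rest of this section, assume that $M$ is not an interval and that $H$ has character at most $\kappa$, where $\aleph_0\le\kappa<\fd$. Fix sets $W_\alpha\in\cW$, $\alpha<\kappa$, such that every member of $\cW$ contains one of them. Call a subgroup of $G$ \emph{$\phi$-open} if it contains a member of $\cW$. Conjugates and finite intersections of $\phi$-open subgroups are $\phi$-open.

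\begin{lemma}\label{lem:pigeon}
Let $(X_\xi)_{\xi\in I}$ be finite subsets of $G$, where $|I|>\kappa$. For any $W\in\cW$ and $L\in\N$, there are an infinite set $J\subset I$ and $W'\in\cW$ such that $wW'w^{-1}\subset W$ for every product $w$ of at most $L$ elements of $\bigcup_{\xi\in J}X_\xi$.
\end{lemma}

\begin{proof}
Put $I_0=I$ and $U_0=W$. Suppose that $|I_i|>\kappa$ and $U_i\in\cW$. For each $\xi\in I_i$, there is $\alpha$ such that $aW_\alpha a^{-1}\subset U_i$ for all $a\in X_\xi\cup\{\id\}$. A single $\alpha$ works for a set $I_{i+1}\subset I_i$ of more than $\kappa$ indices. Put $U_{i+1}=W_\alpha$. Then $J=I_L$ and $W'=U_L$ are as required.
\end{proof}

\begin{proposition}\label{prop:tree}
If no point stabilizer is $\phi$-open, then $Z=\emptyset$.
\end{proposition}

\begin{proof}
It suffices to show that each $Z(W_\alpha)$ is finite. For then $Z$ is an invariant set of size at most $\kappa<\fc$, while every orbit has size $\fc$.

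Suppose that $Z(W_\alpha)$ is infinite, and choose $W\in\cW$ with $W^4\subset W_\alpha$. Take a sequence of distinct points of $Z(W_\alpha)$ converging to a point $x$ not in the sequence. Choose disjoint balls about these points, with diameters tending to $0$. Index the balls as $D_\tau$, where $\tau$ runs over the finite binary strings. Each neighborhood of $x$ contains all but finitely many $D_\tau$.

Choose $f_\tau\in G_{D_\tau}\setminus W_\alpha$. By Proposition \ref{prop:perf}, we can write
\[
f_\tau=\big[[a_\tau,b_\tau],[a'_\tau,b'_\tau]\big],\qquad a_\tau,b_\tau,a'_\tau,b'_\tau\in G_{D_\tau}.
\]
For an infinite binary sequence $\xi$, define
\[
a_\xi=\prod_{\tau0\prec\xi}a_\tau,\qquad b_\xi=\prod_{\tau1\prec\xi}b_\tau,
\]
where $\prec$ means ``is an initial segment of''. Define $a'_\xi$ and $b'_\xi$ in the same way. Suppose that $\xi$ and $\eta$ \emph{split at $\tau$}, that is, $\tau0\prec\xi$ and $\tau1\prec\eta$. Then $\tau$ is the only index occurring in both $a_\xi$ and $b_\eta$. Therefore
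\begin{equation}\label{eq:split}
[a_\tau,b_\tau]=[a_\xi,b_\eta],\qquad [a'_\tau,b'_\tau]=[a'_\xi,b'_\eta].
\end{equation}

Apply Lemma \ref{lem:pigeon} with $L=8$, letting $X_\xi$ consist of $a_\xi,b_\xi,a'_\xi,b'_\xi$ and their inverses. We obtain $J$ and $W'$. By hypothesis some $g\in W'$ moves $x$, and so displaces a neighborhood $O$ of $x$. As $J$ is infinite, pairs of its elements split at infinitely many strings. Hence some $\xi,\eta\in J$ split at a string $\tau$ with $D_\tau\subset O$.

By \eqref{eq:disp} and \eqref{eq:split}, $f_\tau$ is a product of four conjugates of $g^{\pm1}$. Each conjugator is a product of at most $8$ elements of $X_\xi\cup X_\eta$. Thus $f_\tau\in W^4\subset W_\alpha$, a contradiction.
\end{proof}

\subsection*{Step 3: From small supports to continuity}

We use $\kappa<\fd$ in the following form. Given functions $\beta_\alpha:\N\to\N$ for $\alpha<\kappa$, there is an increasing function $\beta:\N\to\N$ such that, for each $\alpha$, we have $\beta(j)>\beta_\alpha(j)$ for infinitely many $j$.

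\begin{proposition}\label{prop:global}
If $Z=\emptyset$, then $\phi$ is continuous.
\end{proposition}

\begin{proof}
Fix a chart centered at an arbitrary point $x$. We show that $x$ is regular. Write $\delta_\alpha$ for the sequence that Lemma \ref{lem:crush} assigns to $W_\alpha$. Since $\kappa<\fd$, there is a nonincreasing sequence $\delta(\ell)>0$ such that, for each $\alpha$, we have $\delta(\ell)\le\delta_\alpha(\ell)$ for infinitely many $\ell$.

Give the space $X=G^{\{0,1\}^n}$ of tuples $h=(h_s)$ a complete compatible metric. For each nonempty open $\cO\subset X$ there is an integer $L(\cO)$ with the following property:
\begin{quote}
for all $\ell\ge L(\cO)$ and \emph{all} $\varepsilon>0$, some $h\in\cO$ is such that $h_s$ $\varepsilon$-crushes $E(\ell,s)$ for every $s$.
\end{quote}
Indeed, take any $h\in\cO$ and replace $h_s$ by $h_s\prod_{p\in\Lambda(\ell,s)}\rho_p$, where $\rho_p\in G_{Q_p^+}$ shrinks $\overline{Q_p}$ sufficiently. For large $\ell$ the new tuple lies in $\cO$, however the $\rho_p$ are chosen.

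Start with $\cO_1=\cO_2=X$ and integers $L(X)\le\ell_1<\ell_2$. Given $\cO_j$, $\ell_j\ge L(\cO_j)$ and $\ell_{j+1}$, choose a nonempty open set $\cO_{j+2}$, of diameter less than $1/j$ and with closure in $\cO_j$, such that
\begin{equation}\label{eq:levels}
h_s\ \ \delta(\ell_{j+1})\text{-crushes }E(\ell_j,s)\quad\text{for all }h\in\cO_{j+2}\text{ and all }s.
\end{equation}
Then choose $\ell_{j+2}>\max\{\ell_{j+1},L(\cO_{j+2})\}$. By completeness, for $e=0,1$ there is a tuple $h^e$ lying in every $\cO_j$ with $j\equiv e\pmod 2$.

Now let $W\in\cW$. Choose $\alpha$ so that $(h_s^e)^{-1}W_\alpha h_s^e\subset W$ for all $e$ and $s$. Take $\ell\ge\ell_1$ with $\delta(\ell)\le\delta_\alpha(\ell)$, and $j$ with $\ell_j\le\ell<\ell_{j+1}$. Then
\[
\delta(\ell_{j+1})\le\delta(\ell)\le\delta_\alpha(\ell)\le\delta_\alpha(\ell_j).
\]
With $e\equiv j$, condition \eqref{eq:levels} and Lemma \ref{lem:crush} give $G_{E(\ell_j,s)}\subset(h_s^e)^{-1}W_\alpha h_s^e\subset W$ for all $s$. The sets $E(\ell_j,s)$ cover $K$, so $x$ is regular. Lemma \ref{lem:regular} finishes the proof.
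\end{proof}

\subsection*{Step 4: Open stabilizers}

\begin{proposition}\label{prop:stab}
Suppose that some point of a stratum $\Sigma$ has $\phi$-open stabilizer. Then the pointwise stabilizer of every compact subset of $\Sigma$ is $\phi$-open.
\end{proposition}

\begin{proof}
Let $Y_\alpha$ be the set of points of $\Sigma$ fixed by every element of $W_\alpha$. It is closed in $\Sigma$. Call a subset of $\Sigma$ \emph{pinned} if its pointwise stabilizer is $\phi$-open, that is, if it lies in some $Y_\alpha$. Finite unions of pinned sets are pinned, as are their images under $\Homeo_0(M)$. By transitivity it suffices to show that some $Y_\alpha$ has nonempty interior in $\Sigma$.

Every point of $\Sigma$ is pinned and $\kappa<\fc$, so some $Y_\alpha$ is uncountable. It contains a sequence of distinct points $y_i$ converging in $\Sigma$. Take a chart centered at the limit. In this chart $\Sigma$ is $\R^m\times\{0\}$, where $m=\dim\Sigma\ge1$. After passing to a subsequence we have $1>|y_1|>|y_2|>\cdots$. If $m=1$, we may also assume that all $y_i$ are positive, reflecting the chart if needed.

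Let $(z_i)$ be any sequence in $\R^m$ with $1>|z_1|>|z_2|>\cdots\to0$, and with positive terms if $m=1$. We claim that it is pinned. A radial homeomorphism takes each $y_i$ to a point of norm $|z_i|$. If $m=1$, that point is $z_i$. If $m\ge2$, follow it by a homeomorphism $y\mapsto R(|y|)y$, where $R:(0,\infty)\to SO(m)$ is a suitable path, trivial on $[1,\infty)$ and acting on the first $m$ coordinates. The composition lies in $\Homeo_0(M)$ and takes $y_i$ to $z_i$ for every $i$. This proves the claim.

Suppose that no $Y_\alpha$ has interior. For each $j\ge1$, choose points $z_{j,1},z_{j,2},\ldots$ with distinct norms that are dense in the set of $z\in\R^m$ with $2^{-j-1}<|z|<2^{-j}$ and positive first coordinate. Let $\beta_\alpha(j)$ be the least $i$ with $z_{j,i}\notin Y_\alpha$. Choose $\beta$ exceeding each $\beta_\alpha$ at some $j$. Then $\{z_{j,i}: j\ge1,\ i\le\beta(j)\}$ lies in no $Y_\alpha$. But this set, listed by decreasing norm, is a sequence as in the claim. This is a contradiction.
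\end{proof}

\begin{proof}[Proof of the dichotomy in Theorem \ref{thm:dich}]
If no point stabilizer is $\phi$-open, then $\phi$ is continuous by Propositions \ref{prop:tree} and \ref{prop:global}. Otherwise, apply Proposition \ref{prop:stab} to the compact stratum $M$. It shows that the trivial subgroup is $\phi$-open, so $\phi$ is a discrete embedding.
\end{proof}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

Now $G=\Homeo_0(M)$, the group $H$ is arbitrary, and $M$ may be an interval. We keep the notation of Step 1 of Section \ref{sec:dich}. With no bound on the character, the pigeonhole argument is unavailable. Instead we need constructions that work for every sufficiently small time of a given flow.

\subsection*{Step 1: Returning flows}

\begin{definition}
A flow $F$ \emph{returns} if every $W\in\cW$ contains $F_t$ for arbitrarily small values of $t>0$. It \emph{moves} a point $x$ if $F_t(x)\ne x$ for some $t$.
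\end{definition}

If $t\mapsto\phi(F_t)$ is continuous, then $F$ returns.

\begin{lemma}\label{lem:discrete}
If $F$ does not return, then $t\mapsto\phi(F_t)$ is a discrete embedding on a subgroup of $\R$ isomorphic to $\R$.
\end{lemma}

\begin{proof}
There are $W\in\cW$ and $t_0>0$ with $F_t\notin W^2$ for $0<t\le t_0$. Distinct points of $T=\{t:F_t\in W\}$ are more than $t_0$ apart, so $T$ is countable. Let $L$ be a $\Q$-linear complement in $\R$ to the span of $T$. It has dimension $\fc$ over $\Q$, so $L\cong\R$, and $L\cap T=\{0\}$.
\end{proof}

\begin{lemma}\label{lem:drift}
If $F$ moves $x$, there are a continuous function $\psi:M\to\R$, an open neighborhood $B$ of $x$, and $t_0>0$ such that
\begin{equation}\label{eq:drift}
\psi(F_t(y))>\psi(y)\qquad\text{for all }y\in B\text{ and }0<t\le t_0.
\end{equation}
In particular, $F_t(x)\neq x$ for $0<|t|\le t_0$.
\end{lemma}

\begin{proof}
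Choose $T>0$ and a continuous function $\theta$ with $\theta(F_T(x))>\theta(x)$. Put $\psi(y)=\int_0^T\theta(F_u(y))\,du$. Then $\frac{d}{dt}\psi(F_t(y))=\theta(F_{T+t}(y))-\theta(F_t(y))$, which is positive for $(t,y)$ near $(0,x)$.
\end{proof}

\subsection*{Step 2: Small supports}

We first isolate the algebra. Suppose that $S_1,S_2,\ldots$ are disjoint open sets whose diameters tend to $0$. Suppose also that $\sigma,c_0,c_1\in G$ are such that $\sigma(S_i)=S_{i+1}$ for all $i$, and $c_e$ is the identity on $S_i$ whenever $i\equiv e\pmod2$. Say that $g\in G$ \emph{cuts at} $m\ge1$ if, with $e\equiv m+1$, the homeomorphism $gc_eg^{-1}$
\begin{enumerate}[i)]
\item is the identity on the finite union $S_{m-1}\cup S_{m-3}\cup\cdots$, and
\item displaces $S_{m+1}\cup S_{m+3}\cup\cdots$.
\end{enumerate}

\begin{lemma}\label{lem:tail}
Suppose that every member of $\cW$ contains an element that cuts at some integer. Let $f_i=[a_i,b_i]$ with $a_i,b_i\in G_{S_i}$. Then for every $W\in\cW$ there is $m$ such that $f_{m+1}\in W$ and $\prod_{i>m}f_i\in W$.
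\end{lemma}

\begin{proof}
For $e\in\{0,1\}$ and $j\in\{0,1,2\}$, put
\[
a=\prod_{i\equiv e}\sigma^{-j}a_{i+j}\sigma^j,\qquad
b=\prod_{i\equiv e}\sigma^{-j}b_{i+j}\sigma^j,\qquad
w_{e,j}(g)=\sigma^j\big[[a,gc_eg^{-1}],b\big]\sigma^{-j}.
\]
The $i$th factors of $a$ and $b$ are supported in $S_i$. Since $a$ commutes with $c_e$, we have $w_{e,j}(\id)=\id$. Choose $W'\in\cW$ with $(W')^2\subset W$. By hypothesis there is an element $g$, cutting at some $m$, for which all six elements $w_{e,j}(g)$ lie in $W'$.

Take $e\equiv m+1$ and $v=gc_eg^{-1}$, and fix $j$. Let $a^+$ be the product of the factors of $a$ with $i>m$. By i), $v$ commutes with the other factors, so $[a,v]=a^+\cdot v(a^+)^{-1}v^{-1}$. By i) and ii), the set $v(S_{m+1}\cup S_{m+3}\cup\cdots)$ misses every $S_i$ with $i\equiv e$. So $v(a^+)^{-1}v^{-1}$ commutes with $a^+$ and $b$, and $[[a,v],b]=[a^+,b]$. This gives
\[
w_{e,j}(g)=f_{m+1+j}\,f_{m+3+j}\,f_{m+5+j}\cdots.
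\]
Hence $f_{m+1}=w_{e,0}(g)w_{e,2}(g)^{-1}$ and $\prod_{i>m}f_i=w_{e,0}(g)w_{e,1}(g)$ both lie in $W$.
\end{proof}

\begin{proposition}\label{prop:local}
If a returning flow $F$ moves $x$, then $x\notin Z$.
\end{proposition}

\begin{proof}
Fix $W\in\cW$. We will show that $x$ is not an accumulation point of $Z(W)$. Granting this, Lemma \ref{lem:drift} gives a small $t>0$ with $F_t\in W$ and $F_{-t}(x)\notin Z(W)$. If $O$ is an open neighborhood of $F_{-t}(x)$ with $G_O\subset W$, then $F_t(O)$ is a neighborhood of $x$ and $G_{F_t(O)}\subset W^3$. As $W$ is arbitrary, $x\notin Z$.

Suppose then that $Z(W)$ accumulates at $x$. Take a chart centered at $x$. In this proof $|y|$ denotes the norm in the chart, truncated at $1$ and extended by $1$ to a continuous function on $M$. Choose radii $\frac12=r_0>r_1>\cdots$ inductively so that, with $P_j=\{|y|\le r_j\}$,
\begin{enumerate}[(a)]
\item $r_{j+1}\le r_j/10$;
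\item for $|t|\le1$, the function $|\cdot|$ varies by at most $r_j/2$ on $F_t(P_{j+1})$;
\item for each $i\ge1$, the shell $S_i=\{r_{10i+1}<|y|<r_{10i}\}$ meets $Z(W)$.
\end{enumerate}
Each condition holds once the next radius is small enough. By (c) and Proposition \ref{prop:perf}, there are $f_i\notin W$ that are commutators of elements of $G_{S_i}$. (If $M$ is an interval, $x$ is interior and the shells contain no endpoint.) To get a contradiction, we verify the hypotheses of Lemma \ref{lem:tail}.

Let $\sigma$ be a radial homeomorphism taking radius $r_j$ to radius $r_{j+10}$ for all $j\ge1$. For $e=0,1$, let $c_e$ be a radial homeomorphism that is the identity outside the disjoint shells
\[
\{r_{10m+8}<|y|<r_{10m-7}\},\qquad m\ge1,\quad m\not\equiv e,
\]
and equals $y\mapsto y/2$ on $\{r_{10m+7}\le|y|\le r_{10m-6}\}$ for each such $m$. This is possible by (a). For $i\equiv e$, the map $c_e$ is the identity on $P_{10i-1}\setminus P_{10i+2}$, which contains $S_i$.

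We show that $g=F_t$ cuts at some $m$ for every sufficiently small $t>0$. The point $z=g^{-1}(x)$ is close to $x$ and distinct from it. Choose $k$ with $r_{k+1}<|z|\le r_k$, and $m\ge1$ with $|k-10m|\le5$. Let $e\equiv m+1$.

For $1\le j\le k$, the set $P_j$ contains $x$ and $z$. Thus $x\in g(P_j)$ and $z\in g^{-1}(P_j)$, and (a) and (b) give
\[
g^{\pm1}(P_j)\subset P_{j-1}.
\]
Let $i<m$ with $i\equiv e$. Applying this with $j=10i$ and $j=10i+2$, we get $g^{-1}(S_i)\subset P_{10i-1}\setminus P_{10i+2}$. So $gc_eg^{-1}$ is the identity on $S_i$, which is condition i).

Next, let $Y=g^{-1}(P_{10m+10})$. It contains $z$, and $r_{10m+6}<|z|\le r_{10m-5}$. By (a) and (b), every $y\in Y$ satisfies
\[
r_{10m+7}\le\tfrac9{10}|z|\le|y|\le\tfrac{11}{10}|z|\le r_{10m-6}.
\]
So $c_e$ halves norms on $Y$, and therefore displaces $Y$. It follows that $gc_eg^{-1}$ displaces $P_{10m+10}$, which contains every $S_i$ with $i>m$. This is condition ii).

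Since $F$ returns, Lemma \ref{lem:tail} now puts some $f_i$ in $W$, a contradiction.
\end{proof}

\subsection*{Step 3: From small supports to continuity}

We will crush the cubes by conjugates of the flow. The function $\psi$ tells us in which order to shrink them.

\begin{proposition}\label{prop:flowcrush}
Suppose that $Z=\emptyset$ and that $F$ is a returning flow satisfying \eqref{eq:drift}. Take a chart with $K'\subset B$. Then for each $W\in\cW$ there is $\ell$ such that $G_{E(\ell,s)}\subset W^3$ for all $s$. In particular, the center of the chart is regular.
\end{proposition}

\begin{proof}
Let $X$ be the set of tuples $(h_s)\in G^{\{0,1\}^n}$ with $h_s(K')\subset B$ for all $s$. It is nonempty and open, hence a Baire space. For an integer $k>1/t_0$, let $\cO_k\subset X$ consist of the tuples for which there is an $\ell$ such that
\[
h_s^{-1}F_th_s\ \ \delta_W(\ell)\text{-crushes }E(\ell,s)\quad\text{for all }s\text{ and all }t\in[1/k,t_0].
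\]
It is open, by compactness of $[1/k,t_0]$. We claim that it is dense.

Let $h\in X$, and put $g_{s,t}=h_s^{-1}F_th_s$ and $\psi_s=\psi\circ h_s$. By \eqref{eq:drift} and compactness, there is $\eta>0$ such that
\[
\psi_s(g_{s,t}(y))\ge\psi_s(y)+2\eta\quad\text{for all }s,\ y\in K',\ t\in[1/k,t_0].
\]
Take $\ell$ so large that each $\psi_s$ varies by less than $\eta$ on each $Q_p^+$. Fix $s$. If $p,q\in\Lambda(\ell,s)$ and $g_{s,t}(Q_p^+)$ meets $Q_q^+$ for some $t\in[1/k,t_0]$, then $\psi_s(q)>\psi_s(p)$. List $\Lambda(\ell,s)$ as $p_1,\dots,p_N$ with $\psi_s(p_1)\ge\dots\ge\psi_s(p_N)$. Then
\begin{equation}\label{eq:order}
g_{s,t}(Q_{p_j}^+)\cap Q_{p_i}^+=\emptyset\qquad\text{for }i\ge j\text{ and }t\in[1/k,t_0].
\end{equation}
Choose $\rho_j\in G_{Q_{p_j}^+}$ successively so that
\[
\diam\big((\rho_1\cdots\rho_{j-1})^{-1}g_{s,t}\,\rho_j(\overline{Q_{p_j}})\big)<\delta_W(\ell)\qquad\text{for all }t\in[1/k,t_0].
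\]
This is possible because the maps $(\rho_1\cdots\rho_{j-1})^{-1}g_{s,t}$ form an equicontinuous family, and $\rho_j(\overline{Q_{p_j}})$ can be made arbitrarily small.

Put $\rho=\rho_1\cdots\rho_N$. By \eqref{eq:order}, the set in the last display equals $\rho^{-1}g_{s,t}\rho(\overline{Q_{p_j}})$. Thus replacing $h_s$ by $h_s\rho$, for each $s$, produces a tuple in $\cO_k$. These tuples converge to $h$ as $\ell\to\infty$, which proves the claim.

Choose $h\in\bigcap_k\cO_k$. Since $F$ returns, there is $t\in(0,t_0]$ such that $u_s=h_s^{-1}F_th_s$ lies in $W$ for every $s$. Taking $k>1/t$, we find an $\ell$ such that each $u_s$ $\delta_W(\ell)$-crushes $E(\ell,s)$. By Lemma \ref{lem:crush}, $G_{E(\ell,s)}\subset u_s^{-1}Wu_s\subset W^3$.
\end{proof}

The compact strata of $M$ are the boundary components, or $M$ itself if it is closed.

\begin{corollary}\label{cor:criterion}
If every compact stratum contains a point moved by some returning flow, then $\phi$ is continuous.
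\end{corollary}

\begin{proof}
The set of points moved by a flow is open, so the interior of $M$ also contains such a point. By Proposition \ref{prop:local} and invariance, $Z=\emptyset$. By Lemma \ref{lem:drift}, Proposition \ref{prop:flowcrush} and invariance, every point is regular. Apply Lemma \ref{lem:regular}.
\end{proof}

\subsection*{Step 4: The interval, and the end of the proof}

No flow moves the endpoints of an interval, so they need a separate argument.

\begin{proposition}\label{prop:interval}
Let $M=[-\infty,\infty]$ and $F_t(y)=y+t$. If $F$ returns, then $\phi$ is continuous.
\end{proposition}

\begin{proof}
We first show that $\infty\notin Z$. Put $\varepsilon_i=4^{-i-2}$ and $S_i=(i-\varepsilon_i/2,\,i)$, and choose $\sigma\in G$ with $\sigma(S_i)=S_{i+1}$ for $i\geq1$. Let $c_e$ be the identity outside the intervals $(i-\frac12,\,i-\varepsilon_i)$ with $i\ge1$, $i\equiv e$, and let it be translation by $-\varepsilon_i$ on $[i-\frac14,\,i-2\varepsilon_i]$ for each such $i$.

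Given $0<t\le2\varepsilon_1$, choose $m\ge1$ with $\varepsilon_m/2\le t\le2\varepsilon_m$, and let $i\equiv e\equiv m+1$. If $i<m$, then $S_i-t\subset(i-\varepsilon_i,\,i)$, so $F_tc_eF_{-t}$ is the identity on $S_i$. If $i>m$, then $S_i-t\subset[i-\frac14,\,i-2\varepsilon_i]$, so this map takes $S_i$ to $S_i-\varepsilon_i$, which misses every $S_j$. Thus $F_t$ cuts at $m$, and Lemma \ref{lem:tail} applies.

Call a sequence $(f_i)$ in $G$ \emph{escaping} if its terms are supported in disjoint compact intervals $T_1<T_2<\cdots$ of $\R$ tending to $\infty$. Any such sequence can be conjugated, by a single element, to one with $f_i\in G_{S_i}$. By Proposition \ref{prop:perf}, the conclusion of Lemma \ref{lem:tail} therefore holds for all escaping sequences.

Fix $W\in\cW$. There is $R$ with $G_{(R,\infty)}\subset W$, for otherwise some escaping sequence would have no term in $W$. The product of an escaping sequence in $G_{(R,\infty)}$ then lies in $W^2$: it is a finite product, which belongs to $G_{(R,\infty)}$, times a tail in $W$.

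Every $f\in G_{(R,\infty]}$ is a product of two such products. To see this, choose $y_i\to\infty$ so quickly that the sets $[y_i,y_i+1]\cup f([y_i,y_i+1])$ lie in the interiors of disjoint compact intervals $T_1<T_2<\cdots$ of $(R,\infty)$. Choose $f_i\in G_{T_i}$ agreeing with $f$ on $[y_i,y_i+1]$. Then $(\prod f_i)^{-1}f$ is the identity on every $[y_i,y_i+1]$, so it is also the product of an escaping sequence in $G_{(R,\infty)}$. Hence $G_{(R,\infty]}\subset W^4$, and $\infty\notin Z$.

By symmetry $-\infty\notin Z$, and Proposition \ref{prop:local} now gives $Z=\emptyset$. Given $W\in\cW$, choose $R>0$ so that $G_{(R,\infty]}$ and $G_{[-\infty,-R)}$ lie in $W$. Apply Proposition \ref{prop:flowcrush} with $B=\R$, $\psi=\arctan$ and the chart $y\mapsto y/(R+1)$. It covers $(-R-1,R+1)$ by two open sets $E$ with $G_E\subset W^3$. By Proposition \ref{prop:frag}, $W^8$ is a neighborhood of the identity. So $\phi$ is continuous.
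\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Suppose that $\phi$ is discontinuous. The group $\Homeo_0(M)$ is the finite product of the corresponding groups for the components of $M$, and $\phi$ is discontinuous on some factor. So we may assume that $M$ is connected and of positive dimension.

If $M$ is an interval, the translation flow does not return, by Proposition \ref{prop:interval}. Otherwise Corollary \ref{cor:criterion} gives a compact stratum $\Sigma$ such that no flow moving a point of $\Sigma$ returns. The standard flow at a point of $\Sigma$ is one such flow, and when $M$ is closed, every nontrivial flow is. Lemma \ref{lem:discrete} now gives i) and ii).
\end{proof}

\section{The scope of the dichotomy}

\subsection{Manifolds with boundary}

When $M$ has boundary and $n\ge2$, restriction to a boundary component followed by a discrete embedding is discontinuous and not injective. The dichotomy must therefore be stated stratum by stratum.

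\begin{theorem}
Let $M$ be a compact connected manifold of dimension at least $2$, and let $H$ have character less than $\fd$. A homomorphism $\phi:G\to H$ is discontinuous if and only if there is a stratum in which every compact subset has $\phi$-open pointwise stabilizer.
\end{theorem}

\begin{proof}
Propositions \ref{prop:tree}, \ref{prop:global} and \ref{prop:stab} give such a stratum when $\phi$ is discontinuous. Conversely, the standard flows show that no point stabilizer is open in $G$, so none is $\phi$-open when $\phi$ is continuous.
\end{proof}

We make no claim about an analogue of this theorem for the interval.

\subsection{The bound $\fd$ is optimal}\label{sec:sharp}

Let $M$ be closed and connected. For a sequence $\beta$ of positive integers, let $U_\beta$ be the set of $g\in G$ whose support is covered by finitely many closed, possibly empty, sets $A_1,\dots,A_k$ with $\diam A_i\le1/\beta(i)$.

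The sets $U_\beta$ are symmetric and decrease as $\beta$ increases. Interleaving two covers shows that $U_{\beta'}^2\subset U_\beta$ for $\beta'(i)=\max\{\beta(2i-1),\beta(2i)\}$. For $a\in G$, uniform continuity gives $\beta'$ with $aU_{\beta'}a^{-1}\subset U_\beta$. So the $U_\beta$ form a base at the identity of a group topology on $G$. Call the resulting group $H$. Its character is at most $\fd$, since it suffices to let $\beta$ run over the finite modifications of the members of a dominating family.

Let $D$ be a ball and choose $\beta$ with $\sum_i1/\beta(i)<\diam D$. A connected set covered by finitely many closed sets has diameter at most the sum of theirs. So no element of $U_\beta$ has $D$ in its support. This shows that $H$ is Hausdorff. Applied to a standard flow, it also shows that the identity map $G\to H$ is discontinuous. On the other hand, each $U_\beta$ contains all elements whose support has diameter at most $1/\beta(1)$, so this map is not a discrete embedding.

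By the dichotomy already proved, $H$ has character exactly $\fd$. This completes the proof of Theorem \ref{thm:dich}.

\subsection{Diffeomorphism groups}

Theorem \ref{thm:dich} is false for $\Diff^r(M)$, $1\le r\le\infty$. On a closed Riemannian manifold, $\vol\{x:f(x)\ne g(x)\}$ is a left-invariant metric on $\Diff^r(M)$. Each conjugation is Lipschitz for this metric, so it defines a group topology. Diffeomorphisms with small support show that this topology is not discrete, and any nontrivial smooth flow is discontinuous in it. The example is nonseparable, so it does not answer Mann's question \cite{Mann} on automatic continuity for $\Diff^r_0(M)$.

\section{Applications}\label{sec:app}

\subsection{Uniqueness of metrizable topologies}

A Hausdorff group topology is \emph{minimal} if there is no strictly coarser Hausdorff group topology. De la Nuez Gonz\'alez \cite{dlN} proved that the $C^0$ topology on $G$ is minimal when $M$ is closed, connected and smoothable, of dimension other than $3$ and $4$.

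\begin{corollary}
Let $M$ be closed and connected. Then $G$ has exactly two completely metrizable group topologies: the $C^0$ topology and the discrete topology. If $M$ is smoothable and $n\ne3,4$, these are its only metrizable group topologies, and indeed its only Hausdorff group topologies of character less than $\fd$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:dich}, a nondiscrete group topology of character less than $\fd$ is coarser than the $C^0$ topology, and hence separable. If it is completely metrizable, it is Polish. It then equals the $C^0$ topology, because a continuous isomorphism of Polish groups is open. The second statement follows from minimality.
\end{proof}

\subsection{Small targets and subgroups of small index}

\begin{corollary}
Let $M$ be any compact manifold.
\begin{enumerate}[i)]
\item Suppose that for each neighborhood $V$ of the identity, $H$ is covered by fewer than $\fc$ left translates of $V$. (This holds if $H$ has a dense subset of size less than $\fc$.) Then every homomorphism $\Homeo_0(M)\to H$ is continuous.
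\item $\Homeo_0(M)$ has no proper subgroup of index less than $\fc$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L\subset H$ be a discrete subgroup, and choose $V$ so that $L\cap V^{-1}V$ is trivial. Each left translate of $V$ contains at most one point of $L$, so $|L|<\fc$. Theorem \ref{thm:flow} gives i).

For ii), let $X$ be the set of cosets of a subgroup of index less than $\fc$. Pointwise stabilizers of finite sets have index less than $\fc$ in $\Sym(X)$. By i), the homomorphism $\Homeo_0(M)\to\Sym(X)$ is continuous. The subgroup is therefore open, and $\Homeo_0(M)$ is connected.
\end{proof}

Neither bound can be improved in positive dimension. The group $\Homeo_0(M)$ with the discrete topology has size $\fc$, and the stabilizer of an interior point has index $\fc$.

\subsection{Actions on large spaces}

\begin{corollary}
Let $M$ be closed and connected. Suppose that $\Homeo_0(M)$ acts by homeomorphisms on a compact Hausdorff space, or by isometries on a metric space. If the induced action of $\R$ through one nontrivial flow is jointly continuous, then so is the whole action.
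\end{corollary}

\begin{proof}
Let $H$ be the homeomorphism group of the space with the compact-open topology, or its isometry group with the topology of pointwise convergence. In both cases $H$ is a topological group, and an action is jointly continuous exactly when the corresponding homomorphism to $H$ is continuous. Apply Theorem \ref{thm:flow}.
\end{proof}

In particular, for such $M$, a unitary representation of $\Homeo_0(M)$ on a Hilbert space of any dimension is strongly continuous as soon as it is so along one nontrivial flow.

\end{document}
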